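\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bP}{{\bf P}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Diam}{Diam}
\newcommand{\Riem}{{\rm Riem}}
\newcommand{\Ric}{{\rm Ric}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Volume estimates for K\"ahler-Einstein threefolds: a counting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof, and a sharpening, of an estimate of Chen and Donaldson \cite{CD1} for the size of the region where a K\"ahler-Einstein metric is highly curved. Let $(M,g)$ be a compact K\"ahler-Einstein manifold of complex dimension $3$, with $\Ric=\lambda g$ and $\lambda\geq 0$. For $r>0$ put
$$ K_{r}=\{x\in M: |\Riem|(x)\geq r^{-2}\},\qquad Z_{r}=\{x\in M: d(x,K_{r})<r\}. $$
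The problem is to bound the volume of $Z_{r}$ in terms of the energy
$$ E(M)=\int_{M}|\Riem|^{2}, $$
which by Chern-Weil theory depends only on the Chern classes and the K\"ahler class. We assume that
\begin{equation}\label{noncollapse} \Vol(M)\geq \kappa \Diam(M)^{6} \end{equation}
with $\kappa>0$.

\begin{thm}
Under these hypotheses there is a constant $C$, depending only on $\kappa$, such that for all $r>0$
$$ \Vol(Z_{r})\leq C\left(E(M)r^{4}+r^{6}\right). $$
\end{thm}

The main result of \cite{CD1} (Theorem 1 there) is the bound $C(E(M)r^{4}+b_{2}(M)r^{6})$ under the same hypotheses. It follows at once, since $b_{2}(M)\geq 1$.

The proof uses two scale-invariant functions of a ball, its normalised energy and its volume ratio:
$$ E(x,s)=s^{-2}\int_{B(x,s)}|\Riem|^{2},\qquad V(x,s)=\frac{\Vol B(x,s)}{v_{6}s^{6}}, $$
where $v_{6}$ is the volume of the unit ball in $\bR^{6}$. By the Bishop-Gromov theorem $V(x,s)$ is non-increasing in $s$ and at most $1$. With (\ref{noncollapse}) this gives $\Vol B(x,s)\geq\kappa s^{6}$ for $s\leq\Diam(M)$.

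The difficulty is that a ball of small normalised energy can contain points of very large curvature, because a singularity $\bC^{3}/\Gamma$ can form at no cost in energy. Chen and Donaldson show that such a ball must carry homology. This is the central part of their paper. It requires the rigidity of the tangent cone at infinity of a blow-up limit, an improved decay rate for the curvature of that limit, and a boundary formula for the energy. We make no attempt to analyse these points and only count them. The count rests on the fact that a point of large curvature is detected from any other centre, either by the energy or by a fall in the volume ratio.

\begin{thm}
There is an $\epsilon>0$, depending only on $\kappa$, with the following property. Let $M$ be as in Theorem 1, let $x,y\in M$ be at distance $s>0$, and suppose that $|\Riem|(y)\geq s^{-2}$. Then
$$ E(x,2s)\geq\epsilon\qquad\mbox{or}\qquad V(x,2s)-V(x,4s)\geq\epsilon. $$
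\end{thm}

About a given centre, the volume ratio can fall by $\epsilon$ at most $1/\epsilon$ times. So $K_{r}$ has only boundedly many $r$-separated points in a region of small energy, and summing a geometric series gives Theorem 1.

Section 2 contains the proof of Theorem 2. From the theory of Gromov-Hausdorff limits we quote only the cone, splitting and smooth convergence theorems, and we assume nothing about the size of singular sets. The count is made in Section 3, and Section 4 collects some comments.

Several other proofs of related estimates are known, valid in all dimensions. Chen and Donaldson \cite{CD2} treat $\lambda>0$ and integral K\"ahler classes, using a rigidity theorem for complex structures. Cheeger and Naber \cite{CN} use quantitative stratification to get a bound of order $r^{4}$ from an upper bound on the energy, and Jiang and Naber \cite{JN} show that the energy bound is automatic. Together these give $C(\kappa)\Diam(M)^{2}r^{4}$ in our setting. This does not recover the estimate of \cite{CD1} when $E(M)$ is small compared with $\Diam(M)^{2}$.

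Our tools come from earlier work. Theorem 2 is a variant of Propositions 3 and 4 of \cite{CD1}, which are deduced there from the singularity theory of Cheeger, Colding and Tian \cite{CCT}. The direct proof below uses dimension reduction as in \cite[Section 2]{CD2}, together with the idea of integrating Chern forms over slices, which is due to \cite{CCT} and Cheeger \cite{C}. Slicing by maps with only a Lipschitz bound appears in \cite{CD3}. The plan of treating balls of large energy by a covering argument, and the rest by counting falls in the volume ratio, is that of \cite{CN}. Counts of isolated singularities go back to Almgren and Lieb \cite{AL}. The selection of nested sets in Proposition 3 is the one in \cite{GS} and \cite[Lemma 3.1]{CS}, where it is traced to Naber and Valtorta. What is added here is the observation that this elementary count replaces all the analysis of $\bC^{3}/\Gamma$, and removes the Betti number from the estimate.

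\section{Proof of Theorem 2}

\subsection{Limits with no energy}

By a {\it limit space} we mean a pointed Gromov-Hausdorff limit $(X,p)$ of compact K\"ahler-Einstein threefolds $(M_{i},g_{i},J_{i},p_{i})$ whose Einstein constants are non-negative and bounded, and for which $\Vol B(p_{i},1)$ is bounded away from zero. Any such sequence has a convergent subsequence, and we pass to subsequences without comment. A limit space has Hausdorff dimension $6$, and its tangent cones are again limit spaces. A point is {\it regular} if $\bR^{6}$ is a tangent cone there, and {\it singular} otherwise. We use the following standard results.

\begin{description}
\item[(A) Cones.] Every tangent cone is a metric cone with vertex at the base point. If $V(p_{i},2)-V(p_{i},4)\to0$, then $B(p,2)$ is isometric to the ball of radius $2$ in a metric cone with vertex $p$. (See \cite[Theorem 3.6]{CC1} and \cite[Theorem 5.2]{CC2}, or \cite[Theorem 1.1]{DG} for this formulation.)

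\item[(B) Splitting.] If $X=\bR^{k}\times W$ with $k\geq0$ and $W$ contains a line, then $W$ splits off a further factor $\bR$. (See \cite[Theorem 6.64]{CC1}.)

\item[(C) Smooth convergence.] The regular set is open and is a smooth K\"ahler manifold, with structure $(g,J)$. For each relatively compact open subset $U$ of it there are embeddings $\phi_{i}:U\to M_{i}$, converging to the inclusion of $U$ in $X$, such that $\phi_{i}^{*}(g_{i},J_{i})\to(g,J)$ in $C^{\infty}$. Points of $M_{i}$ which converge to a point of $U$ eventually lie in $\phi_{i}(U)$. (See \cite{A}, \cite{Co} and \cite[Section 7]{CC2}.)
\end{description}

Call a limit space {\it null} if the sequence can be chosen so that $E(p_{i},R)\to0$ for every $R$.

\begin{lem}
Suppose that $E(p_{i},R)\to0$ for some $R$. Then the regular part of $B(p,R)$ is flat, and every tangent cone at a point $y\in B(p,R)$ is null.
\end{lem}

The first statement follows from (C). For the second, let the tangent cone be defined by scales $s_{j}\to0$, and choose $y_{i}\in M_{i}$ converging to $y$. If $i=i(j)$ grows fast enough, then $(M_{i},s_{j}^{-2}g_{i},y_{i})$ converges to the cone and $s_{j}^{-2}\int_{B(p_{i},R)}|\Riem|^{2}\to0$. For large $j$ this last quantity bounds the energy of a rescaled ball about $y_{i}$ of any fixed radius.

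\subsection{Slicing a flat cone}

We write $C(Y)$ for the metric cone over $Y$.

\begin{prop}
Let $1\leq k\leq5$, and let $Y$ be a closed connected Riemannian manifold of dimension $5-k$ and diameter less than $\pi$. Then $X=\bR^{k}\times C(Y)$ is not a null limit space.
\end{prop}

Suppose that it is, and take the vertex as base point $p$. By Lemma 1 the cone is flat away from its axis. So $Y$ is a point, a circle of length less than $2\pi$, or the quotient of a unit sphere by a non-trivial group acting freely.

We first fill in $Y$ by submanifolds of $M_{i}$. Let $t$ be the coordinate on $\bR^{k}$ and $\rho$ the radial function on $C(Y)$. The map $F=(t,\rho)$ is Lipschitz and $|F|=d(p,\cdot)$. Realise the convergence $M_{i}\to X$ inside one metric space, extend $F$ to a Lipschitz map on that space, restrict to $M_{i}$ and smooth. This gives smooth maps
$$ F_{i}=(t_{i},\rho_{i}):M_{i}\to\bR^{k}\times\bR $$
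with uniformly bounded first derivatives, such that $F_{i}(z_{i})\to F(z)$ whenever $z_{i}\to z$. Using (C) and a fixed cut-off function we can arrange, keeping these two properties, that $F_{i}\circ\phi_{i}=F$ on a fixed neighbourhood $U$ of $\{|t|\leq1,\ \rho=1\}$.

For $a\in\bR^{k}$ with $|a|<1$ consider the slice
$$ \Sigma_{i}(a)=\{z\in B(p_{i},2): t_{i}(z)=a,\ \rho_{i}(z)\leq1\}. $$
When $i$ is large all these slices lie in $B(p_{i},3/2)$, so they are compact, and their points with $\rho_{i}=1$ lie in $\phi_{i}(U)$. Thus for each regular value $a$ of $t_{i}$ the slice is a compact oriented manifold with boundary $\phi_{i}(\{t=a,\ \rho=1\})$, which is a copy of $Y$.

If $\dim Y$ is even we already have a contradiction. In that case $Y$ is a point, $\bR\bP^{2}$ or $\bR\bP^{4}$, so it has Euler characteristic $1$ and is not a boundary. Hence $\dim Y=2q-1$, where $q$ is $1$ or $2$ because $k\geq1$. The number
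$$ \theta=\Vol(Y)/\Vol(S^{2q-1}) $$
lies strictly between $0$ and $1$, and we will show that it is an integer.

Since the derivatives of the $t_{i}$ are bounded, the coarea formula gives
$$ \int_{|a|<1}\left(\int_{\Sigma_{i}(a)}|\Riem|^{q}\right)da\ \leq\ {\rm const}\int_{B(p_{i},2)}|\Riem|^{q}. $$
The right hand side tends to zero, by hypothesis if $q=2$ and by the Cauchy-Schwarz inequality if $q=1$. By Sard's theorem we can choose smooth slices $\Sigma_{i}$ with $\int_{\Sigma_{i}}|\Riem|^{q}\to0$. Let $A_{i}$ be the Levi-Civita connection on the Hermitian bundle $TM_{i}|_{\Sigma_{i}}$. Its $q$th Chern form has degree $q$ in the curvature, so
\begin{equation}\label{small} \int_{\Sigma_{i}}c_{q}(A_{i})\to0. \end{equation}

Now we compute this integral modulo $\bZ$ from the boundary. Along $Y$ we have $TX=\bR^{k}\oplus H$, where $H=TC(Y)|_{Y}$. The holonomy of the flat connection $A$ on $TX|_{Y}$ commutes with $J$, and its fixed subspace is exactly $\bR^{k}$. So this is a parallel splitting $\bC^{3-q}\oplus H$ of Hermitian bundles, the same for every $a$. By (C) we can identify $TM_{i}|_{\partial\Sigma_{i}}$ unitarily with $\bC^{3-q}\oplus H$ in such a way that $A_{i}|_{Y}\to A$ in $C^{\infty}$.

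In a bundle over $\Sigma_{i}$ of real rank greater than $2q=\dim\Sigma_{i}$, any unit section on the boundary extends to a unit section, by general position. Applying this $3-q$ times, we extend our splitting to $TM_{i}|_{\Sigma_{i}}=\bC^{3-q}\oplus H_{i}$. Extend $A$ to a connection $B_{i}$ which is the sum of the trivial connection and a unitary connection on $H_{i}$. By Stokes' theorem, the integral of $c_{q}(A_{i})-c_{q}(B_{i})$ over $\Sigma_{i}$ equals the integral over $Y$ of the Chern-Simons form of the pair $A_{i}|_{Y},A$. This tends to zero, so (\ref{small}) gives
\begin{equation}\label{small2} \int_{\Sigma_{i}}c_{q}(B_{i})\to0. \end{equation}

Since $H_{i}$ has complex rank $q$, the form $c_{q}(B_{i})$ is its Euler form, and we can use the Gauss-Bonnet-Chern formula with boundary \cite{Ch}, \cite{BC}. For a connection which is flat on the boundary, this says that any unit section $\nu$ over $Y$ satisfies
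\begin{equation}\label{GB} \int_{\Sigma_{i}}c_{q}(B_{i})\equiv\pm\int_{Y}\nu^{*}\tau \pmod{\bZ}. \end{equation}
Here $\nu$ is regarded, in local parallel frames, as a map to $S^{2q-1}$, and $\tau$ is the invariant volume form on the sphere with total mass $1$. (The omitted integer counts the zeros of an extension of $\nu$.) Take $\nu=\partial/\partial\rho$. On a cone $\nabla_{v}\nu=v$ for $v$ tangent to $Y$, so the local maps $Y\to S^{2q-1}$ are local isometries and $\int_{Y}\nu^{*}\tau=\pm\theta$. Then (\ref{small2}) and (\ref{GB}) force $\theta\in\bZ$. This contradiction proves Proposition 1.

\subsection{Dimension reduction}

\begin{prop}
A null limit space which contains a line has no singular points.
\end{prop}

If this is false then, by (B), some null limit space $\bR^{k}\times W$ with $k\geq1$ has a singular point. Choose one with $k$ as large as possible, and let $X$ be a tangent cone at a singular point. Then $X$ is null by Lemma 1 and still has a factor $\bR^{k}$. By (A) it is a metric cone other than $\bR^{6}$, so its vertex is singular. The second factor is a union of rays from the vertex, and hence $X=\bR^{k}\times C(Y)$ with $Y$ compact and non-empty.

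By (B) and the choice of $k$ there is no line in $C(Y)$. Thus $\Diam(Y)<\pi$. In particular a shortest path in $C(Y)$ between two points of $Y$ misses the vertex, so $Y$ is connected.

At a point of $X$ with $\rho>0$, the radial ray of $C(Y)$ gives a line in any tangent cone, which therefore splits off $\bR^{k+1}$. This tangent cone is null, so by the choice of $k$ its vertex is regular and it is $\bR^{6}$. Hence $\{\rho>0\}$ is regular, and it is flat by Lemma 1. In flat coordinates $t$ is affine and $\rho^{2}$ is quadratic, so $Y=\{t=0,\ \rho=1\}$ is a smooth manifold of dimension $5-k$. This contradicts Proposition 1, and Proposition 2 is proved.

\medskip

We can now prove Theorem 2. If it fails for some $\kappa$, there are counterexamples $M_{i},x_{i},y_{i}$ for $\epsilon=1/i$. Scale them so that $d(x_{i},y_{i})=1$. Then
$$ |\Riem|(y_{i})\geq1,\qquad E(x_{i},2)\to0,\qquad V(x_{i},2)-V(x_{i},4)\to0. $$
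Since $\Diam(M_{i})\geq1$, we have $\Vol B(x_{i},1)\geq\kappa$, and the Einstein constants are bounded by Myers' theorem. So there is a limit space $(X,x)$, and we may assume that $y_{i}\to y$ with $d(x,y)=1$.

By (A) the ball $B(x,2)$ is conical, so $y$ is an interior point of a minimising geodesic. A tangent cone at $y$ therefore contains a line, and it is null by Lemma 1. By Proposition 2 it is $\bR^{6}$. Thus $y$ is regular, and near $y$ the metrics converge smoothly to a flat metric. This is incompatible with $|\Riem|(y_{i})\geq1$.

\section{Proof of Theorem 1}

Fix $\epsilon$ as in Theorem 2 and an integer $m>1/\epsilon$. Put $D=41^{6}$ and $N=D^{m}$. We call a set {\it $r$-separated} if its distinct points are at distance at least $r$.

Any finite set in $M$ of diameter $d>0$ is a union of at most $D$ sets of diameter at most $d/10$. Indeed, it is covered by the balls of radius $d/20$ about a maximal $d/20$-separated subset. The concentric balls of radius $d/40$ are disjoint, and they all lie in the ball of radius $41d/40$ about any one of the centres. Applying the Bishop-Gromov theorem to the small ball of least volume shows that there are at most $D$ of them.

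\begin{prop}
Let $Q$ be an $r$-separated subset of $K_{r}$ of diameter at most $4R$. Suppose that $E(x,s)<\epsilon$ whenever $x\in Q$ and $r\leq s<R$. Then $|Q|\leq N$.
\end{prop}

Suppose that $|Q|>D^{m}$. Subdivide $m$ times as above, each time keeping a piece with the most points. We get sets
$$ Q=Q_{0}\supset Q_{1}\supset\dots\supset Q_{m}, $$
each with at least two points, whose diameters satisfy $d_{l}\leq d_{l-1}/10$. Fix $x\in Q_{m}$. For $1\leq l\leq m$ let $y_{l}$ be a point of $Q_{l}$ farthest from $x$, and put $s_{l}=d(x,y_{l})$. Then $s_{l}\geq r$ and $d_{l}/2\leq s_{l}\leq d_{l}$.

Since $y_{l}\in K_{r}$, we have $|\Riem|(y_{l})\geq r^{-2}\geq s_{l}^{-2}$. Since $r\leq2s_{l}\leq2d_{1}<R$, we have $E(x,2s_{l})<\epsilon$. So Theorem 2 gives
$$ V(x,2s_{l})-V(x,4s_{l})\geq\epsilon. $$
The intervals $[2s_{l},4s_{l}]$ are disjoint, because $s_{l+1}\leq d_{l}/10\leq s_{l}/5$. As $V(x,\cdot)$ is non-increasing with values in $[0,1]$, adding these inequalities gives $m\epsilon\leq1$, contrary to the choice of $m$. This proves Proposition 3.

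\medskip

Now let $P$ be a maximal $r$-separated subset of $K_{r}$. For $x\in P$ let $\sigma(x)$ be the least $s\geq r$ with $E(x,s)\geq\epsilon$, or $\infty$ if there is none. Proposition 3, with $R=\Diam(M)$, shows that at most $N$ points have $\sigma(x)=\infty$. Divide the other points into the classes
$$ P_{j}=\{x\in P: 2^{j}r\leq\sigma(x)<2^{j+1}r\},\qquad j=0,1,2,\dots $$

Fix $j$ and write $R=2^{j}r$. For $x\in P_{j}$ the integral of $|\Riem|^{2}$ over $B(x,2R)$ is at least $\epsilon\sigma(x)^{2}\geq\epsilon R^{2}$. No point of $M$ lies in more than $N$ of these balls, because the centres of those which contain it satisfy the hypotheses of Proposition 3. Therefore
$$ \epsilon\,4^{j}r^{2}\,|P_{j}|\leq N E(M). $$
Summing over $j$, we obtain
\begin{equation}\label{count} |P|\leq N\left(1+\frac{4E(M)}{3\epsilon r^{2}}\right). \end{equation}
By maximality, the balls of radius $2r$ about the points of $P$ cover $Z_{r}$. Each has volume at most $v_{6}(2r)^{6}$, so
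$$ \Vol(Z_{r})\leq 2^{6}v_{6}N\left(\frac{4}{3\epsilon}E(M)r^{4}+r^{6}\right). $$
This is Theorem 1.

\section{Discussion}

\begin{enumerate}
\item Neither term in Theorem 1 can be dropped. For the first, take the product of an elliptic curve with a Kummer surface close to its orbifold limit, where $\Vol(Z_{r})$ has order $r^{4}$. For the second, take the Ricci-flat metrics on the resolution of $T^{6}/\bZ_{3}$ discussed in \cite[Section 4]{CD1}. As these approach the flat orbifold $E(M)$ tends to zero, while for each fixed $r$ the set $K_{r}$ is eventually non-empty.

\item Chen and Donaldson also prove approximate monotonicity of the normalised energy, and a curvature bound, on balls of small energy which carry no homology. These results have their own interest, and we have neither used nor reproved them. Their construction of a large connected subset of $M\setminus Z_{r}$ needs only the isoperimetric inequality and a cover of $Z_{r}$ by balls, which (\ref{count}) supplies.

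\item The restriction to complex dimension $3$ enters through the inequality $q\leq2$ in Proposition 1. In dimension $n>3$ the cone $\bC^{n-3}\times\bC^{3}/\bZ_{3}$ contains a line and arises with no energy, so Theorem 2 does not extend as it stands.

\item The constant $C$ is an explicit function of $\epsilon$. However $\epsilon$ comes from a compactness argument, so the proof gives no numerical value for it.
\end{enumerate}

\end{document}
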